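\documentclass[10pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\name}[1]{\textbf{\emph{(#1.)}}}
\newcommand{\N}[1]{\|#1\|}
\newcommand{\IR}{\mathbb R}
\newcommand{\ri}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\Oi}{{\Omega_i}}
\newcommand{\Oo}{{\Omega_o}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bt}{{\boldsymbol\tau}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\dn}{\partial_\bn}
\newcommand{\cM}{{\mathcal M}}
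\newcommand{\cR}{{\mathcal R}}
\newcommand{\cB}{{\mathcal B}}

\title{Sound-hard scattering by arbitrary convex obstacles:\\
wavenumber-explicit bounds and resonance-free regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Helmholtz equation with a Neumann boundary condition outside a bounded convex obstacle in two or three dimensions. We prove that the nontrapping resolvent estimate holds for every such obstacle, with an absolute constant and without any assumption on smoothness or curvature. The same constant serves for mixed Dirichlet--Neumann conditions and for rough impedance conditions. We also show that the Neumann-to-Dirichlet map has norm $O(k^{-1/2})$ on $L^2$, which is optimal in this class, and that all convex obstacles in a given ball share a resonance-free strip. Earlier sound-hard bounds concern smooth obstacles or polygons, and their constants depend on the shape. Our proof combines the Morawetz identity that Moiola and Spence used for the transmission problem with a multiplier identity on the unit tangent bundle of the boundary, and with the Schwarz--Pick lemma. Finally, we show that convexity cannot be weakened to star-shapedness: over smooth obstacles that are $C^1$-close to a disc, the solution operator can be exponentially large.
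\end{abstract}

\section{Introduction}

A rigid body in an acoustic medium is modelled by the Helmholtz equation $\Delta u+k^2u=f$ with a Neumann, or sound-hard, boundary condition. The dependence of its solution operator on the wavenumber $k$ enters, for example,
\begin{itemize}
\item the conditioning and error analysis of boundary integral equations \cite{CGLS,BSW},
\item the convergence theory of finite element methods at high frequency \cite{GMS}, and
\item the location of resonances and the decay of waves in the time domain \cite{Va,Vo99}.
\end{itemize}
Obstacles in applications have edges and tips, and their shape may be known only approximately. One therefore wants bounds that need no smoothness and are uniform over a class of shapes.

For \emph{sound-soft} star-shaped obstacles such bounds follow from Morawetz's identities \cite{ML,Mo,CM}. Moiola and Spence \cite{MS} obtained them for \emph{penetrable} star-shaped obstacles. Their idea is to combine multipliers so that the boundary terms without a sign cancel, and those that remain are signed by a geometric condition that makes sense for rough boundaries. For a sound-hard obstacle, however, the usual multiplier leaves the boundary term
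\begin{equation}\label{eq:bad}
\int_\Gamma(\bx\cdot\bn)\big(k^2|u|^2-|\nabla_Tu|^2\big),
\end{equation}
which has no sign even on a sphere. To our knowledge, the following two questions have remained open.
\begin{itemize}
\item[Q1.] Does the sound-hard solution operator satisfy the same bound as in free space outside every convex obstacle, and can the constant be chosen independent of the shape?
\item[Q2.] Does every convex sound-hard obstacle have a resonance-free strip beneath the real axis?
\end{itemize}

\paragraph{Existing work on Q1 and Q2 for the sound-hard problem.}
We know of the following results.
\begin{enumerate}
\item[(a)] For a fixed $C^\infty$ nontrapping obstacle, the bound and the strip follow from the propagation of singularities \cite{MeSj} and Vainberg's parametrix argument \cite{Va}. Morawetz \cite{Mo} treated a class of smooth convex obstacles by multipliers.
\item[(b)] For a fixed nontrapping polygon in the plane, both were proved by Baskin and Wunsch \cite{BW}, using the microlocal theory of diffraction by cone points.
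\item[(c)] The $L^2$ norm of the Neumann-to-Dirichlet map is $O(1)$ for nontrapping polygons \cite{Sp}. It is $O(k^{-1/3})$ for smooth nontrapping obstacles, and $O(k^{-2/3})$ if the curvature is strictly positive \cite{BSW}.
\item[(d)] For flat screens, Chandler-Wilde and Hewett \cite{CH} proved wavenumber-explicit coercivity estimates with the Fourier transform.
\end{enumerate}
These results do not cover a half-disc, a finite cylinder, a cone, or a convex body with infinitely many corners. Nor do they give constants that stay bounded along smooth or polygonal approximations of such shapes. For the present state of the sound-soft theory, see \cite{CS}.

\paragraph{The main results of this paper and their novelty.}
We answer Q1 and Q2 affirmatively in dimensions two and three (Theorems \ref{thm:1} and \ref{thm:res}). We also bound the Neumann-to-Dirichlet map of every convex obstacle by $Ck^{-1/2}$ (Theorem \ref{thm:2}). This improves (c) for convex polygons and for smooth convex obstacles whose curvature vanishes somewhere, and it is sharp whenever the boundary has a flat piece.

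The proof has three steps. First, a multiplier identity, with a cancellation resembling that in \cite{MS}, confines the Dirichlet-to-Neumann quadratic form to a quadrant. Second, the Schwarz--Pick lemma shows that a holomorphic function with values in a quadrant cannot decay faster than $(\Im k)^{1/2}$ as $k$ approaches the real axis. Third, the Morawetz identity of \cite{MS}, extended to complex $k$ and used both with and without complex conjugates, shows that the form is Lipschitz in $k$ up to the real axis. A Lipschitz function that nearly vanished on the axis would decay linearly. Hence the form is coercive, and the bounds follow.

\paragraph{Outline of the paper.}
The problem is defined in \S\ref{sec:form}, and the results are stated and discussed in \S\ref{sec:results}. The identities are derived in \S\ref{sec:id}, and \S\ref{sec:proofs} contains the proofs of the main results. In \S\ref{sec:growth} we show what goes wrong without convexity.

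\section{Formulation of the problem}\label{sec:form}

\subsection{Geometric notation}

Throughout, $d\in\{2,3\}$. Except in \S\ref{sec:growth}, $\Oi\subset\IR^d$ is a bounded open convex set containing the origin. Let $\Oo:=\IR^d\setminus\overline\Oi$ and $\Gamma:=\partial\Oi$, and let $\bn$ be the unit normal pointing into $\Oo$. Then $\Gamma$ is Lipschitz and $\bx\cdot\bn\ge0$ almost everywhere on $\Gamma$.

We write $B_R:=\{|\bx|<R\}$, always with $\overline\Oi\subset B_R$, and $D_R:=\Oo\cap B_R$. The $L^2$ norm on a set $D$ is $\N{\cdot}_D$, and
\[
\N{v}_{k,R}^2:=\N{\nabla v}_{D_R}^2+|k|^2\N{v}_{D_R}^2 .
\]
Unless stated otherwise, $C$ and $c$ are positive \emph{absolute} constants.

\subsection{The boundary value problem}

Let $Q:=\{k:\Re k>0,\ \Im k>0\}$ and
\[
a_k(u,v):=\int_\Oo\big(\nabla u\cdot\overline{\nabla v}-k^2u\overline v\big).
\]
A general boundary condition costs nothing extra, so we include it from the start.

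\begin{defin}\name{The exterior problem}\label{def:bvp}
Let $k>0$. Let $\Gamma_D\subset\Gamma$ be measurable, and let $\vartheta\in L^\infty(\Gamma)$ satisfy $\Re\vartheta\ge0$ and $\Im\vartheta\le0$. Given $f\in L^2(\Oo)$ vanishing outside $B_R$, and $g\in L^2(\Gamma)$, find $u\in H^1_{\rm loc}(\overline\Oo)$ such that
\begin{equation}\label{eq:bvp}
\begin{gathered}
\Delta u+k^2u=f\ \text{ in }\Oo,\qquad u=0\ \text{ on }\Gamma_D,\qquad
\dn u=\vartheta u+g\ \text{ on }\Gamma\setminus\Gamma_D,\\
\partial_ru-\ri ku=o(r^{(1-d)/2})\quad\text{uniformly as }r=|\bx|\to\infty .
\end{gathered}
\end{equation}
The first line means that the trace of $u$ vanishes a.e.\ on $\Gamma_D$ and that
\begin{equation}\label{eq:weak}
a_k(u,v)+\int_\Gamma\vartheta u\overline v=-\int_\Oo f\overline v-\int_\Gamma g\overline v
\end{equation}
for all $v\in H^1(\Oo)$ of bounded support whose trace vanishes a.e.\ on $\Gamma_D$. For $k\in Q$, the radiation condition is replaced by $u\in H^1(\Oo)$, and the restriction on the support of $v$ is dropped.
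\end{defin}

The sound-hard problem is the case $\Gamma_D=\emptyset$, $\vartheta=0$. An impedance condition corresponds to $\vartheta=-\ri kb$ with $0\le b\in L^\infty(\Gamma)$.

We approach a real wavenumber $k>0$ through the points
\begin{equation}\label{eq:kt}
k_t:=\sqrt{k^2+\ri kt}\in Q,\qquad t>0 .
\end{equation}
The following standard facts are proved in Appendix \ref{sec:app}.

\begin{lemma}\name{Existence, uniqueness, and limiting absorption}\label{lem:exist}
The problem has exactly one solution if $k\in Q$, and at most one if $k>0$. Let $k>0$, and suppose that the solutions with wavenumbers $k_t$ are bounded in $H^1(D_{R'})$ as $t\to0$, for every $R'$. Then they converge weakly in each $H^1(D_{R'})$ to a solution with wavenumber $k$.
\end{lemma}

\section{Main results}\label{sec:results}

\subsection{Bounds on the solution (answering Q1)}

\begin{theorem}\name{Volume data}\label{thm:1}
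There is an absolute constant $C$ with the following property. If $\Oi$ is convex, $k>0$ and $g=0$, then \eqref{eq:bvp} has a unique solution, and
\begin{equation}\label{eq:main1}
\N{\nabla u}_{D_R}^2+k^2\N{u}_{D_R}^2\le C\Big(R+\frac1k\Big)^2\N{f}_{D_R}^2 .
\end{equation}
\end{theorem}

In particular, $C$ does not depend on the Lipschitz character or the aspect ratio of $\Oi$, or on $\Gamma_D$ and $\vartheta$.

\begin{theorem}\name{Boundary data and traces}\label{thm:2}
If $\Oi$ is convex and $kR\ge1$, then \eqref{eq:bvp} has a unique solution, and
\begin{align}
\N{u}_{k,R}&\le C\Big(R\N{f}_{D_R}+k^{1/4}R^{3/4}\N{g}_\Gamma\Big),\label{eq:main2}\\
\N{u}_\Gamma&\le C\Big((R/k)^{3/4}\N{f}_{D_R}+(R/k)^{1/2}\N{g}_\Gamma\Big).\label{eq:main3}
\end{align}
In particular, the Neumann-to-Dirichlet map has norm at most $C(R/k)^{1/2}$ on $L^2(\Gamma)$.
\end{theorem}

\subsection{Resonance-free strip (answering Q2)}

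Suppose that $\vartheta\ge0$ is real and independent of $k$, so that $-\Delta$ with the boundary condition of \eqref{eq:bvp} (and $g=0$) is self-adjoint. For $\Im k>0$ let
\[
\cR(k):=(-\Delta-k^2)^{-1},\qquad \cR_\chi(k):=\chi\cR(k)\chi,
\]
where $\chi$ is the indicator function of $B_{2R}$.

\begin{theorem}\name{A strip common to all convex obstacles}\label{thm:res}
If $\Oi$ is convex, then $\cR_\chi(k)$ continues holomorphically to a neighbourhood of the region $\Re k\ge1/R$, $|\Im k|\le c/R$. In this region
\[
\N{\cR_\chi(k)}_{L^2\to L^2}\le CR/|k| .
\]
\end{theorem}

\subsection{Discussion of the main results in the context of previous results}

The bound \eqref{eq:main1} has the same form as the sound-soft bound of \cite{CM} and the transmission bound of \cite[Theorem 3.1]{MS}. Those papers give numerical constants. Every step of our proof is quantitative, but we have not tracked the value of $C$. The dependence on $k$ and $R$ is optimal for large $kR$, as one sees by cutting off a plane wave away from the obstacle.

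\begin{remark}\name{Sharpness of Theorem \ref{thm:2}}
Consider the sound-hard problem for a fixed obstacle whose boundary has a flat piece; in this remark constants depend on the obstacle and on $R$. Choose coordinates in which the piece lies in $\{x_d=0\}$, with $\{x_d>0\}\subset\Oo$. For $x_d>0$ let
\[
w:=\chi_1(x_1,\dots,x_{d-1})\,\chi_2(k^{1/2}x_d)\,\ee^{\ri kx_1},
\]
and let $w:=0$ elsewhere. Here $\chi_1\ne0$ is smooth and supported in the flat piece, and $\chi_2\in C_c^\infty(\IR)$ equals one near zero. Then $\dn w=0$ and $\N{(\Delta+k^2)w}_\Oo\le Ck^{3/4}$.

Let $u$ be the solution with $f=0$ and $g=w|_\Gamma$. Taking $v=w$ in \eqref{eq:weak} gives $\N{g}_\Gamma^2=\int u\,\overline{(\Delta+k^2)w}$, so $k\N{u}_{D_R}\ge ck^{1/4}$ for large $k$. Moreover, \eqref{eq:coer} and \eqref{eq:test} below give $k\N{u}_{D_R}^2\le C\N{g}_\Gamma\N{u}_\Gamma$ in the limit $t\to0$, so $\N{u}_\Gamma\ge ck^{-1/2}$. Thus both powers of $k$ multiplying $\N{g}_\Gamma$ are attained.
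\end{remark}

\begin{remark}\name{What is not covered}
Lemma \ref{lem:hardy} uses the fact that the tangent directions at a point form a circle, and we make no claim for $d\ge4$. For smooth obstacles with strictly positive curvature, the exponent $-2/3$ in \cite{BSW} is better than the exponent $-1/2$ here. The results (a) and (b) of the introduction also allow nonconvex obstacles, which ours do not; see \S\ref{sec:growth}.
\end{remark}

\section{Morawetz identities}\label{sec:id}

In this section $k\in Q$ and $\sigma:=\Im k$. Let $\Phi_k$ be the decaying fundamental solution of $-\Delta-k^2$. An $H^1$ solution of the homogeneous Helmholtz equation outside a compact set equals $\Phi_k*F$, with $F\in C_c^\infty$, outside any given neighbourhood of that set. It therefore decays exponentially with all its derivatives.

\subsection{Identities in the exterior domain}

\begin{lemma}\name{Morawetz identity for complex $k$}\label{lem:mor}
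Let $v\in C^2$, let $\beta$ be real and Lipschitz, and set
\[
\cM v:=\bx\cdot\nabla v-\ri k\beta v+\tfrac{d-1}2v,\qquad
\cM_0v:=\bx\cdot\nabla v+\tfrac{d-2}2v .
\]
Then, almost everywhere,
\begin{align}
2\Re\big\{\overline{\cM v}(\Delta v+k^2v)\big\}
={}&\nabla\cdot\Big[2\Re\{\overline{\cM v}\,\nabla v\}+\bx\big(|kv|^2-|\nabla v|^2\big)\Big]\nonumber\\
&-(1+2\sigma\beta)\big(|\nabla v|^2+|kv|^2\big)-2(d-1)\sigma^2|v|^2\nonumber\\
&+2\Re\big\{\overline{\ri kv}\,(\nabla\beta+2\sigma\bx)\cdot\nabla v\big\},\label{eq:mor}\\
2\,\cM_0v\,(\Delta v+k^2v)
={}&\nabla\cdot\Big[2\,\cM_0v\,\nabla v+\bx\big(k^2v^2-\nabla v\cdot\nabla v\big)\Big]-2k^2v^2 .\label{eq:rel}
\end{align}
\end{lemma}

\begin{proof}
Let $m:=-\ri k\beta+(d-1)/2$. Since $k^2=|k|^2+2\ri\sigma k$,
\begin{align*}
2\Re\{\bx\cdot\nabla\overline v\,\Delta v\}&=\nabla\cdot\big[2\Re\{(\bx\cdot\nabla\overline v)\nabla v\}-\bx|\nabla v|^2\big]+(d-2)|\nabla v|^2,\\
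2\Re\{\bx\cdot\nabla\overline v\,k^2v\}&=\nabla\cdot\big[\bx|kv|^2\big]-d|kv|^2+4\sigma\Re\{\overline{\ri kv}\,\bx\cdot\nabla v\},\\
2\Re\{\overline{mv}\,\Delta v\}&=\nabla\cdot\big[2\Re\{\overline{mv}\,\nabla v\}\big]-(2\sigma\beta+d-1)|\nabla v|^2+2\Re\{\overline{\ri kv}\,\nabla\beta\cdot\nabla v\},\\
2\Re\{\overline{mv}\,k^2v\}&=(d-1-2\sigma\beta)|kv|^2-2(d-1)\sigma^2|v|^2 .
\end{align*}
The sum of these is \eqref{eq:mor}. Expanding the divergence verifies \eqref{eq:rel}.
\end{proof}

\begin{lemma}\name{Integrated identities for zero Dirichlet data}\label{lem:dir}
Let $|k|R\ge1$, and let $v\in H_0^1(\Oo)$ satisfy $\Delta v+k^2v=f$, where $f\in L^2(\Oo)$ vanishes outside $B_R$. Then
\begin{equation}\label{eq:dir}
\N{v}_{k,R}\le6R\N{f}_{D_R}\qquad\text{and}\qquad
|k|^2\,\Big|\int_\Oo v^2\Big|\le12R^2\N{f}_{D_R}^2 .
\end{equation}
\end{lemma}

The last integral is over all of $\Oo$ and contains no complex conjugate. It stays bounded as $\sigma\to0$, although $\N{v}_\Oo$ in general does not.

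\begin{proof}
On a bounded Lipschitz domain, an $H^1$ function with Laplacian in $L^2$ and trace in $H^1$ has normal derivative in $L^2$ \cite[Theorem 4.24]{McL}. Functions smooth up to the boundary are dense among such functions in the sum of these four norms \cite{CD}. As in \cite[\S4]{MS}, we may therefore integrate both identities over $D_{R'}$. The terms on $\partial B_{R'}$ vanish as $R'\to\infty$.

In \eqref{eq:mor} we take the weight used in \cite{MS}, namely $\beta=\max(|\bx|,R)$. Then $|\nabla\beta+2\sigma\bx|$ is at most $2\sigma\beta$ in $B_R$, and equals $1+2\sigma\beta$ outside $B_R$. The non-divergence terms are thus at most $-(|\nabla v|^2+|kv|^2)$ in $D_R$, and are non-positive elsewhere. Since $v=0$ and $\nabla v=\bn\,\dn v$ on $\Gamma$,
\[
\N{v}_{k,R}^2+\int_\Gamma(\bx\cdot\bn)|\dn v|^2\le2\N{f}_{D_R}\N{\cM v}_{D_R}\le6R\N{f}_{D_R}\N{v}_{k,R}.
\]
As $\bx\cdot\bn\ge0$, this gives the first bound, and also
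\[
\int_\Gamma(\bx\cdot\bn)|\dn v|^2\le9R^2\N{f}_{D_R}^2 .
\]
Integrating \eqref{eq:rel} gives
\[
2k^2\int_\Oo v^2=-\int_\Gamma(\bx\cdot\bn)(\dn v)^2-2\int_{D_R}f\,\cM_0v .
\]
Since $\N{\cM_0v}_{D_R}\le\frac54R\N{v}_{k,R}$, the right-hand side has modulus at most $(9+15)R^2\N{f}_{D_R}^2$.
\end{proof}

\subsection{An identity on the unit tangent bundle}

In Lemmas \ref{lem:hardy}--\ref{lem:bundle}, $K\subset\IR^3$ is a compact convex body with smooth boundary $\Sigma$ and outward normal $\bn$. The function $u$ is an exponentially decaying solution of $\Delta u+k^2u=0$ outside a compact subset of the interior of $K$.

Let $S\Sigma$ be the set of pairs $(\bp,\be)$, where $\bp\in\Sigma$ and $\be$ is a unit tangent vector at $\bp$. Set
\[
\bt:=\bn\times\be,\qquad \bmu:=\bn+\ri\bt,\qquad \kappa:=\be\cdot{\rm d}\bn(\be).
\]
Let $\theta$ be the angle of $\be$ in the tangent plane, so that $\partial_\theta\be=\bt$ and $\partial_\theta\bt=-\be$. In particular, $\be\mp\ri\bt$ is proportional to $\ee^{\pm\ri\theta}$. Let $X$ denote differentiation along the geodesic flow of $\Sigma$. Then
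\begin{equation}\label{eq:frame}
X\bp=\be,\qquad X\be=-\kappa\bn,\qquad X\bn=\kappa\be+\tfrac12\kappa_\theta\bt,\qquad X\bt=-\tfrac12\kappa_\theta\bn .
\end{equation}
By Liouville's theorem, $X$ is skew-adjoint for the inner product $\langle\cdot,\cdot\rangle$ of $L^2(S\Sigma)$ with measure ${\rm d}\Sigma\rd\theta/2\pi$.

By convexity, tangent rays do not enter the interior of $K$. We can therefore define a smooth function on $S\Sigma$ by
\begin{equation}\label{eq:W}
W(\bp,\be):=-\int_0^\infty\ee^{\ri kr}\,\bmu\cdot\nabla u(\bp+r\be)\rd r .
\end{equation}

\begin{lemma}\name{$W$ has no negative frequencies}\label{lem:hardy}
For each $\bp$, the Fourier series of $\theta\mapsto W$ contains only the modes $\ee^{\ri j\theta}$ with $j\ge0$. Its mean value is $u(\bp)$.
\end{lemma}

\begin{proof}
The function $u$ is a smooth, rapidly decaying solution in the closed half-space beyond the tangent plane at $\bp$. For tangential $\by$ and $z\ge0$ we thus have
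\[
u(\bp+\by+z\bn)=\int_{\IR^2}\ee^{\ri\bxi\cdot\by-\lambda z}\,\widehat u(\bxi)\rd\bxi,\qquad
\lambda:=\sqrt{|\bxi|^2-k^2},\quad\Re\lambda>0,
\]
with $\widehat u$ a Schwartz function. Put $s:=-\ri k$. Then
\[
W=\int_{\IR^2}\frac{\lambda+\bxi\cdot\bt}{s-\ri\bxi\cdot\be}\,\widehat u\rd\bxi
=\int_{\IR^2}\frac{1+\zeta}{1-\zeta}\,\widehat u\rd\bxi,\qquad
\zeta:=\frac{\ri\,\bxi\cdot(\be-\ri\bt)}{\lambda+s}.
\]
The second equality follows on cross-multiplying and using $\lambda^2-(\bxi\cdot\bt)^2=s^2+(\bxi\cdot\be)^2$.

Both $\lambda$ and $s$ lie in the open fourth quadrant, and $|\bxi|^2=(\lambda-s)(\lambda+s)$. Hence $|\zeta|^2=|\lambda-s|/|\lambda+s|<1$, and $(1+\zeta)/(1-\zeta)=1+2\sum_{j\ge1}\zeta^j$. Since $\zeta$ is proportional to $\ee^{\ri\theta}$, the claim follows from Fubini's theorem, which applies because $|s-\ri\bxi\cdot\be|\ge\sigma$.
\end{proof}

\begin{lemma}\name{Transport equation for $W$}\label{lem:transport}
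Let $\cB:=-\ri\kappa\partial_\theta-\frac\ri2\kappa_\theta$. On $S\Sigma$,
\begin{equation}\label{eq:transport}
XW+\ri kW-\cB W=\dn u+\ri\partial_\bt u+\kappa u .
\end{equation}
\end{lemma}

\begin{proof}
Write $I_j[\varphi]:=\int_0^\infty r^j\ee^{\ri kr}\varphi(\bp+r\be)\rd r$. Inside the brackets, the vectors of the frame are treated as constants. Thus $W=-I_0[\partial_\bmu u]$. By \eqref{eq:frame}, $X\bmu=\kappa\be-\frac\ri2\kappa_\theta\bmu$, and also $\partial_\theta\bmu=-\ri\be$. Differentiating \eqref{eq:W} gives
\begin{align*}
XW&=-\kappa I_0[\partial_\be u]-\tfrac\ri2\kappa_\theta W-I_0[\partial_\be\partial_\bmu u]+\kappa I_1[\dn\partial_\bmu u],\\
\ri\kappa\,\partial_\theta W&=-\kappa I_0[\partial_\be u]-\ri\kappa I_1[\partial_\bt\partial_\bmu u].
\end{align*}
The Helmholtz equation says that $(\dn-\ri\partial_\bt)\partial_\bmu u=-(\partial_\be^2+k^2)u$. Adding the two lines, we obtain
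\[
XW-\cB W=-2\kappa I_0[\partial_\be u]-I_0[\partial_\be\partial_\bmu u]-\kappa I_1[(\partial_\be^2+k^2)u].
\]
Integration by parts in $r$ gives $I_0[\partial_\be\varphi]=-\varphi(\bp)-\ri kI_0[\varphi]$ and $I_1[\partial_\be\varphi]=-I_0[\varphi]-\ri kI_1[\varphi]$. Therefore
\[
-I_0[\partial_\be\partial_\bmu u]=\partial_\bmu u-\ri kW,\qquad
-I_1[(\partial_\be^2+k^2)u]=2I_0[\partial_\be u]+u,
\]
and \eqref{eq:transport} follows.
\end{proof}

Testing \eqref{eq:transport} with $W$ leaves a term containing $\partial_\bt u$, and testing it with $u$ leaves a term containing $XW$. Neither has a sign. We add the two identities with the weights that make these terms cancel; a similar cancellation occurs in \cite{MS}.

\begin{lemma}\name{Identity from the multiplier $W+u$}\label{lem:bundle}
Let $\kappa_1,\kappa_2\ge0$ be the principal curvatures at $\bp$. Measure $\theta$ from the first principal direction, and write $W+u=\sum_{j\ge0}c_j\ee^{\ri j\theta}$. Then
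\begin{equation}\label{eq:bundle}
\begin{aligned}
-2\Re\int_\Sigma\overline u\,\dn u={}&\sigma\big(\langle W,W\rangle+\N{u}_\Sigma^2\big)\\
&+\int_\Sigma\sum_{j\ge0}\frac{j+1}4\Big(\kappa_1|c_j+c_{j+2}|^2+\kappa_2|c_j-c_{j+2}|^2\Big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $V:=W+u$, so that $c_0=2u$. Since $Xu=\partial_\be u$, \eqref{eq:transport} can be written
\[
-\dn u=-XV+(\partial_\be+\ri\partial_\bt)u-\ri kW+\cB V+\big(\kappa+\tfrac\ri2\kappa_\theta\big)u .
\]
Take the real part of the inner product with $V$. The left-hand side gives $-2\Re\int_\Sigma\overline u\,\dn u$. The first term on the right gives zero because $X$ is skew-adjoint. The second gives zero by Lemma \ref{lem:hardy}, because it is proportional to $\ee^{-\ri\theta}$. The third gives $\sigma(\langle W,W\rangle+\N{u}_\Sigma^2)$.

We compute the last two terms on a single fibre. There $\kappa=a+b\cos2\theta$, with $2a=\kappa_1+\kappa_2$ and $2b=\kappa_1-\kappa_2$. Hence $\kappa+\frac\ri2\kappa_\theta=a+b\,\ee^{-2\ri\theta}$ and
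\[
\cB\ee^{\ri j\theta}=aj\,\ee^{\ri j\theta}+\tfrac b2(j+1)\ee^{\ri(j+2)\theta}+\tfrac b2(j-1)\ee^{\ri(j-2)\theta}.
\]
After averaging in $\theta$, these two terms contribute
\[
a\sum_{j\ge0}j|c_j|^2+b\sum_{j\ge0}(j+1)\Re\{c_j\overline{c_{j+2}}\}+\frac a2|c_0|^2 .
\]
Expanding the squares in \eqref{eq:bundle} gives the same expression. All the series converge because $V$ is smooth.
\end{proof}

Curvature appears in \eqref{eq:bundle} only in a non-negative term. Once that term is dropped, smoothness is no longer needed.

\begin{cor}\name{Inequality for arbitrary convex obstacles}\label{cor:rough}
Let $d\in\{2,3\}$, let $\Oi$ be convex, and let $u\in H^1(\Oo)$ satisfy $\Delta u+k^2u=0$. Then
\[
\Re a_k(u,u)\ge\sigma\N{u}_\Gamma^2 .
\]
\end{cor}

\begin{proof}
Since $W$ has mean $u$, we have $\langle W,W\rangle\ge\N{u}_\Sigma^2$. Green's identity and \eqref{eq:bundle} therefore give
\begin{equation}\label{eq:K}
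\Re\int_{\IR^3\setminus K}\big(|\nabla u|^2-k^2|u|^2\big)=-\Re\int_{\partial K}\overline u\,\dn u\ge\sigma\N{u}_{\partial K}^2
\end{equation}
for smooth $K$ and $u$ as above. Every convex body is a Hausdorff limit of smooth convex bodies, and their boundary surface measures then converge weakly \cite{Sch}. Since $u$ is smooth near $\partial K$, the two outer expressions in \eqref{eq:K} pass to the limit. Thus \eqref{eq:K} holds for every convex body $K\subset\IR^3$ and every decaying solution outside a compact subset of its interior.

The same statement holds in the plane. Indeed, write $u=\Phi_k*F$ on and near the closed exterior of $K\subset\IR^2$, with $F$ smooth and supported in the interior of $K$. Let $u_L$ be the convolution of the three-dimensional fundamental solution with $F(x_1,x_2)\mathbf 1_{[-L,L]}(x_3)$. Apply \eqref{eq:K} to $u_L$ and the body $K\times[-L-1,L+1]$. On its boundary, $u_L$ and $\nabla u_L$ are bounded uniformly in $L$. On the lateral part they differ from $u$ and $\nabla u$ by $O(\ee^{-\sigma(L-|x_3|)})$, because the three-dimensional fundamental solution integrates in $x_3$ to the two-dimensional one. Divide the boundary integrals by $2L$ and let $L\to\infty$.

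Finally, take $K=\ell\,\overline\Oi$ with $\ell>1$, and let $\ell\to1$. The volume integrals converge. So do the boundary norms, because $u(\ell\,\cdot)\to u$ in $H^1(\Oo)$.
\end{proof}

\begin{remark}\name{Bibliographic remarks}
For real $k$, \eqref{eq:mor} combines the identities of Morawetz and Ludwig \cite{ML,Mo} in the form used in \cite[\S4]{MS}, and the first bound in \eqref{eq:dir} is, up to the constant, that of \cite{CM}. Identity \eqref{eq:rel} is of Rellich type. For a ball, the non-negativity in Corollary \ref{cor:rough} is a classical consequence of separation of variables \cite[\S2.6]{Ned}. Ray integrals like \eqref{eq:W} occur in the Maggi--Rubinowicz theory of the boundary diffraction wave, in the form given by Miyamoto and Wolf \cite{MW}. Energy identities for Fourier modes on a circle bundle, and the use of functions with only non-negative modes, come from integral geometry \cite{GK,PU}.
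\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

For $k\in Q$ and $\phi\in H^{1/2}(\Gamma)$, let $P_k\phi\in H^1(\Oo)$ be the solution of $\Delta u+k^2u=0$ with trace $\phi$. It depends holomorphically on $k$. Define
\[
h_\phi(k):=a_k(P_k\phi,P_k\phi).
\]
Since $a_k(P_k\phi,\cdot)$ vanishes on $H_0^1(\Oo)$,
\begin{equation}\label{eq:lift}
h_\phi(k)=a_k(P_k\phi,G)\qquad\text{for every $G\in H^1(\Oo)$ with trace $\phi$.}
\end{equation}
In particular, $h_\phi$ is holomorphic. By Corollary \ref{cor:rough} and the definition of $a_k$,
\begin{equation}\label{eq:quad}
\Re h_\phi(k)\ge(\Im k)\N{\phi}_\Gamma^2,\qquad \Im h_\phi(k)=-\Im(k^2)\N{P_k\phi}_\Oo^2 .
\end{equation}
Thus $h_\phi$ takes values in the fourth quadrant. We shall use the fact that $|z_1+z_2|\ge|z_1|$ when $z_1$ and $z_2$ both lie in this closed quadrant.

Both estimates in \eqref{eq:quad} carry a factor $\Im k$, so neither bounds the solution uniformly as $k$ approaches the real axis. The next proposition does, and it is the main step of the paper.

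\begin{proposition}\name{Coercivity up to the real axis}\label{prop:coer}
Let $\Oi$ be convex with $\overline\Oi\subset B_1$. Let $k\ge1$ be real, let $0<t\le1$, and let $k_t$ be as in \eqref{eq:kt}. Then, for all $\phi\in H^{1/2}(\Gamma)$,
\begin{equation}\label{eq:coer}
k^{-1}\N{P_{k_t}\phi}_{k,1}^2+k^{1/2}\N{\phi}_\Gamma^2\le C\,|h_\phi(k_t)| .
\end{equation}
\end{proposition}

\begin{proof}
Taking $G=\overline{P_{k_t}\overline\phi}$ in \eqref{eq:lift} expresses $h_\phi$ as a symmetric bilinear form evaluated at $(\phi,\overline\phi)$. Hence
\begin{equation}\label{eq:real}
h_\phi=h_{\overline\phi}=h_{\Re\phi}+h_{\Im\phi}.
\end{equation}
The last two terms lie in the same quadrant, so it suffices to treat real $\phi\ne0$. For $t>0$ write
\[
u_t:=P_{k_t}\phi,\qquad H(t):=h_\phi(k_t),\qquad A:=|H(1)| .
\]
Note that $k\le|k_t|\le2k$ for $t\le1$.

\emph{Step 1: $H$ cannot decay faster than $t^{1/2}$.}
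By \eqref{eq:quad}, $F(z):=-h_\phi(\sqrt z)^2$ maps the upper half-plane holomorphically into itself. The Schwarz--Pick lemma gives
\[
|F'(z)|\le\frac{\Im F(z)}{\Im z}\le\frac{|F(z)|}{\Im z}.
\]
On the line $z=k^2+\ri kt$ this implies that $\frac{\rm d}{{\rm d}t}\log|H|^2\le1/t$. Therefore
\begin{equation}\label{eq:pick}
t^{-1/2}|H(t)|\ \text{ is non-increasing on }(0,\infty).
\end{equation}

\emph{Step 2: $A$ controls the norms in \eqref{eq:coer}.}
The imaginary and real parts of $H(1)$ give
\begin{equation}\label{eq:u1}
k\N{u_1}_\Oo^2\le A,\qquad \N{\nabla u_1}_\Oo^2\le A+k^2\N{u_1}_\Oo^2\le2kA .
\end{equation}
Fix $\psi\in C_c^\infty(B_2)$ equal to one on $B_1$. For $0<t\le1$, the function $v_t:=u_t-\psi u_1$ belongs to $H_0^1(\Oo)$ and satisfies
\[
(\Delta+k_t^2)v_t=f_t:=\ri k(1-t)\psi u_1-[\Delta,\psi]u_1 .
\]
By \eqref{eq:u1}, $\N{f_t}_{D_2}^2\le CkA$. Lemma \ref{lem:dir}, with $R=2$, gives
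\[
\N{v_t}_{k,2}^2\le CkA,\qquad \Big|\int_\Oo v_t^2\Big|\le Ck^{-1}A .
\]
Since $\psi u_1$ is supported in $B_2$, it follows from these bounds and \eqref{eq:u1} that
\begin{equation}\label{eq:ut}
\N{u_t}_{k,1}^2\le CkA,\qquad\Big|\int_\Oo u_t^2\Big|\le Ck^{-1}A\qquad(0<t\le1).
\end{equation}
Next compare $t=1$ with $t=k$ in \eqref{eq:pick}. At $t=k$ we have $k_t=k\sqrt{1+\ri}$, so \eqref{eq:quad} gives
\begin{equation}\label{eq:trace}
A\ge k^{-1/2}|H(k)|\ge c\,k^{1/2}\N{\phi}_\Gamma^2 .
\end{equation}

\emph{Step 3: $H$ is Lipschitz, and hence bounded below.}
Because $\phi$ is real, we may take $G=\overline{u_{t'}}$ in \eqref{eq:lift}. This gives
\[
H(t)=\int_\Oo\big(\nabla u_t\cdot\nabla u_{t'}-k_t^2u_tu_{t'}\big).
\]
Exchanging $t$ and $t'$ and subtracting, we find $H(t)-H(t')=-\ri k(t-t')\int_\Oo u_tu_{t'}$. Thus $H'(t)=-\ri k\int_\Oo u_t^2$. By \eqref{eq:ut}, there is an absolute constant $C_0\ge1$ such that $|H'|\le C_0A$ on $(0,1]$.

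Let $t_0:=(2C_0)^{-2}$. If $t_0\le t\le1$, then \eqref{eq:pick} gives $|H(t)|\ge A/(2C_0)$. If $0<t<t_0$, then
\[
|H(t)|\ge|H(t_0)|-C_0t_0A\ge\frac A{4C_0}.
\]
Hence $A\le4C_0|H(t)|$ on $(0,1]$. Together with \eqref{eq:ut} and \eqref{eq:trace}, this proves \eqref{eq:coer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Suppose first that $R=1$. Let $u$ be the solution with wavenumber $k_t$, where $0<t\le1$, and let $\phi$ be its trace. Write $u=v+P_{k_t}\phi$. Then $v\in H_0^1(\Oo)$ and $(\Delta+k_t^2)v=f$, so Lemma \ref{lem:dir} gives $\N{v}_{k,1}\le6\N{f}_{D_1}$.

The function $G:=\overline{P_{k_t}\overline\phi}$ has trace $\phi$, and so it is an admissible test function in \eqref{eq:weak}. We have $a_{k_t}(v,G)=0$, because $\overline G$ solves the homogeneous equation and $v\in H_0^1(\Oo)$. Using \eqref{eq:lift}, we obtain
\begin{equation}\label{eq:test}
h_\phi(k_t)+\int_\Gamma\vartheta|\phi|^2=-\int_{D_1}f\,P_{k_t}\overline\phi-\int_\Gamma g\overline\phi .
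\end{equation}
Both terms on the left lie in the closed fourth quadrant, so their sum has modulus at least $|h_\phi(k_t)|$. We bound the right-hand side by applying Proposition \ref{prop:coer} to $\overline\phi$ and recalling \eqref{eq:real}. The result is
\[
|h_\phi(k_t)|^{1/2}\le C\big(k^{-1/2}\N{f}_{D_1}+k^{-1/4}\N{g}_\Gamma\big).
\]
A second application of Proposition \ref{prop:coer}, together with the bound on $v$, gives
\[
\N{u}_{k,1}+k^{3/4}\N{u}_\Gamma\le C\big(\N{f}_{D_1}+k^{1/4}\N{g}_\Gamma\big).
\]

By scaling, \eqref{eq:main2} and \eqref{eq:main3} hold for the solution with wavenumber $k_t$ whenever $kR\ge1$ and $0<t\le1/R$. The same is true with $R$ replaced by any larger radius. Lemma \ref{lem:exist} now gives a solution with wavenumber $k$, and the bounds pass to the weak limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Apply \eqref{eq:main2} with $R$ replaced by $\max(R,1/k)$.
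\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
We use Vodev's perturbation argument \cite{Vo99,Vo14}, and give the details to show that the constants do not depend on the obstacle. By scaling, take $R=1$.

Let $\cR_0$ be the free resolvent. The operator $\chi\cR_0(z)\chi$ continues holomorphically to $\Re z\ge1/2$, $|\Im z|\le1$. In this region it is bounded by $C/|z|$ from $L^2$ to $L^2$, and by $C$ from $L^2$ to $H^1(B_2)$ \cite{Va,Vo99}.

Fix a real $k\ge1$, and let $z_0:=k_t$ with $0<t\le1/2$, so that $|z_0-k|\le t/2$. With $\psi$ as above, put
\[
E:=1-\psi+[\Delta,\psi]\cR_\chi(z_0),\qquad
S(z):=\chi\big(\cR_0(z)-\cR_0(z_0)\big)\chi .
\]
The proof of Theorem \ref{thm:2}, with radius $2$, gives $\N{\cR_\chi(z_0)}\le C/k$ and $\N{E}\le C$. For $\Im z>0$,
\begin{align*}
(1-\psi)\cR(z_0)&=\cR_0(z_0)\big(1-\psi+[\Delta,\psi]\cR(z_0)\big),\\
\cR(z)(1-\psi)&=\big(1-\psi-\cR(z)[\Delta,\psi]\big)\cR_0(z).
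\end{align*}
Insert $1=\psi(2-\psi)+(1-\psi)^2$ between the factors in $\cR(z)-\cR(z_0)=(z^2-z_0^2)\cR(z)\cR(z_0)$. These two formulae then give
\begin{gather*}
\cR_\chi(z)\big(I-T(z)\big)=\cR_\chi(z_0)+(1-\psi)S(z)E,\\
T(z):=(z^2-z_0^2)\,\psi(2-\psi)\cR_\chi(z_0)-[\Delta,\psi]S(z)E .
\end{gather*}
By Cauchy's estimate, $\N{T(z)}\le C|z-z_0|$ for $|z-z_0|\le1/4$. A Neumann series therefore continues $\cR_\chi$ to a disc $|z-z_0|<2c$, with $c$ absolute, and its norm there is at most $C/k$. Take $t=c$. As $k$ runs over $[1,\infty)$ the discs cover the stated region. The continuations agree, since any two overlapping discs also overlap in $\Im z>0$.
\end{proof}

\section{Exponential growth in $k$ when convexity is violated}\label{sec:growth}

The bounds in \cite{CM,MS} are uniform over all star-shaped obstacles. We now show that no polynomial bound with this uniformity holds in the sound-hard case, so that the term \eqref{eq:bad} reflects a real obstruction. The mechanism is the well-known surface wave on a corrugated rigid wall. In this section constants may depend on $\varepsilon$.

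\begin{proposition}\name{Corrugated discs}
Let $d=2$, and let $\varepsilon>0$ be sufficiently small. In polar coordinates, let
\[
\Omega_i^{(m)}:=\big\{r<\exp(-\varepsilon m^{-1}\cos2m\theta)\big\},\qquad m\in\mathbb N .
\]
There is $c>0$ such that the following holds for all large $m$. For some $k_m\in[m/2,m]$ and some $f\ne0$ supported in $B_2$, the sound-hard solution outside $\Omega_i^{(m)}$ with $g=0$ satisfies
\[
\N{u}_{D_2}\ge\ee^{ck_m}\N{f}_{D_2}.
\]
\end{proposition}

These obstacles are smooth, star-shaped, and within $O(\varepsilon)$ of the unit disc in $C^1$.

\begin{proof}
Let $y:=\log r$. The Dirichlet integral has its usual form in the conformal coordinates $(y,\theta)$, and the area element is $\ee^{2y}\rd y\rd\theta$. With $Y:=my$ and $\Theta:=m\theta$, the exterior domain is $\{Y>-\varepsilon\cos2\Theta\}$. For $U:=\ee^{-\varepsilon Y}\cos\Theta$, integration over one period gives
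\[
\iint\big(|\nabla U|^2-U^2\big)
=\frac1{2\varepsilon}\int_0^{2\pi}\big(\varepsilon^2\cos^2\Theta-\cos2\Theta\big)\ee^{2\varepsilon^2\cos2\Theta}\rd\Theta
=-\frac{\pi\varepsilon}2+O(\varepsilon^3).
\]
This is negative. Cutting $U$ off at large $Y$, we obtain a function with $\iint|\nabla U|^2\le(1-4\delta)\iint U^2$, where $\delta\in(0,1/4)$ is independent of $m$.

Rotation by $\pi/m$ is a symmetry of the obstacle. Let $k_m^2$ be the lowest eigenvalue of $-\Delta$ on $\Oo\cap\{y<\delta\}$ among functions that change sign under this rotation, with a Neumann condition on $\Gamma$ and a Dirichlet condition on $y=\delta$. Let $v$ be a corresponding eigenfunction with unit $L^2$ norm. The test function $U$ shows that $k_m^2\le(1-3\delta)m^2$ for large $m$.

Extend $v$ by zero to $y>\delta$. On each curve $y=\text{const}-\varepsilon m^{-1}\cos2m\theta$, it has only Fourier modes of order at least $m$. Wirtinger's inequality on these curves gives $k_m^2\ge m^2\ee^{-2\delta}/(1+4\varepsilon^2)\ge m^2/4$.

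For $\varepsilon/m<y<\delta$ let $J(y):=\int_0^{2\pi}|v|^2\rd\theta$. In this range $k_m^2\ee^{2y}\le(1-\delta)m^2$, so
\[
J''=2\int_0^{2\pi}\big(|v_y|^2+|v_\theta|^2-k_m^2\ee^{2y}|v|^2\big)\rd\theta\ge2\delta m^2J .
\]
Since $J(\delta)=0$, the function $J$ is non-increasing, and the normalisation gives $J(\delta/4)\le8/\delta$ for large $m$. By the maximum principle,
\[
J(y)\le\frac8\delta\,\ee^{-\sqrt{2\delta}\,m(y-\delta/4)}\qquad\text{for }\delta/4\le y\le\delta .
\]
Let $\chi_0(y)$ be a smooth function equal to one for $y\le5\delta/8$ and to zero for $y\ge7\delta/8$. Then $u:=\chi_0v$ is the solution with source $f:=[\Delta,\chi_0]v$. The decay of $J$ and Caccioppoli's inequality in $\{\delta/2<y<\delta\}$ give $\N{f}_{D_2}\le Cm\,\ee^{-c'm}$ for some $c'>0$, whereas $\N{u}_{D_2}\to1$. Finally, $f\ne0$ by uniqueness.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:exist} (existence, uniqueness, and limiting absorption)}\label{sec:app}

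\paragraph{Complex wavenumbers.}
Let $k\in Q$, and take $v=u$ in the left-hand side of \eqref{eq:weak}. The imaginary part is at most $-\Im(k^2)\N{u}_\Oo^2$, and the real part is at least $\N{\nabla u}_\Oo^2-|k|^2\N{u}_\Oo^2$. The form is therefore coercive in modulus, and the Lax--Milgram theorem applies.

\paragraph{Uniqueness for real wavenumbers.}
If $f=0$ and $g=0$, Green's identity gives
\[
\Im\int_{\partial B_R}\overline u\,\partial_ru=\Im\int_\Gamma\vartheta|u|^2\le0 .
\]
By Rellich's lemma \cite[Chapter 9]{McL}, a radiating solution with this property vanishes outside $B_R$. Since $u$ is analytic in the connected set $\Oo$, it vanishes identically.

\paragraph{Limiting absorption.}
Let $u^{(t)}$ be the solution with wavenumber $k_t$. Every sequence $t\to0$ has a subsequence along which $u^{(t)}$ converges weakly in each $H^1(D_{R'})$. The limit $u$ vanishes on $\Gamma_D$ and satisfies \eqref{eq:weak}. If $\psi\in C_c^\infty(\IR^d)$ equals one on $B_R$, then
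\[
(1-\psi)u^{(t)}=\Phi_{k_t}*\big([\Delta,\psi]u^{(t)}\big).
\]
In the limit, $(1-\psi)u$ is the convolution of the outgoing fundamental solution with a compactly supported function. Hence $u$ satisfies the radiation condition. By uniqueness, the whole family converges. \qed

\end{document}
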